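\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\stp}[1]{\medskip\noindent\textsc{#1}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assertion}[lemma]{Assertion}

\begin{document}
\title{A Converse to the Pesin Entropy Formula for $C^1$ Diffeomorphisms with Dominated Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

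\begin{abstract}
An ergodic hyperbolic measure of a $C^2$ diffeomorphism is absolutely continuous exactly when it satisfies the Pesin Entropy Formula for the map and for its inverse. In class $C^1$ the two formulas do not imply absolute continuity. We prove that they do so after an arbitrarily small perturbation. On any hyperbolic set, in any dimension, an ergodic measure satisfies both formulas if and only if its continuation is absolutely continuous for diffeomorphisms arbitrarily $C^1$-near the given one. When the gap in Ruelle's Inequality is small, the size of the required perturbation is comparable to that gap. We deduce that an ergodic hyperbolic measure with dominated splitting satisfies both formulas if and only if it is a limit, also in entropy and support, of absolutely continuous invariant measures of nearby diffeomorphisms.
\end{abstract}

\section{Introduction}

Pesin Theory relates the geometry of an invariant measure to its entropy in two directions. Absolute continuity implies the entropy formula, and the entropy formula implies absolute continuity. The first direction survives in class $C^1$ under a dominated splitting \cite{ST,CCE}. This paper is about the second one.

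Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$, with normalized Lebesgue measure $m$. Let $f\in\Diff^1(M)$, and let $\mu$ be an ergodic invariant probability with Lyapunov exponents $\chi_1\ge\dots\ge\chi_d$.

\stp{Ruelle's Inequality} \cite{Ru}. \emph{$h_\mu(f)\le\sum_i\max\{\chi_i,0\}$.}

\medskip
Equality is the \emph{Pesin Entropy Formula}. The same inequality for $f^{-1}$ bounds the entropy by means of the negative exponents.

\begin{definition}\em \textsc{(Defect)}
We write
$$\Delta(f,\mu):=\sum_{i=1}^d|\chi_i|-2h_\mu(f)\ \ge 0 .$$
So $\Delta(f,\mu)=0$ if and only if $\mu$ satisfies the Pesin Entropy Formula for both $f$ and $f^{-1}$.
\end{definition}

\noindent\textsc{Pesin--Ledrappier Theorem} \cite{Pe,Le,LY}. \emph{If $f$ is of class $C^2$ and $\mu$ is ergodic with nonzero exponents, then $\mu\ll m$ if and only if $\Delta(f,\mu)=0$.}

\begin{definition}\em \textsc{(Dominated splitting)}
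Let $K$ be compact and invariant, and let $T_KM=E\oplus F$ be a continuous invariant splitting into nonzero bundles of constant dimension. It is \emph{dominated} if for some $n\ge1$
$$\|Df^n|_{E(x)}\|\,\|Df^{-n}|_{F(f^nx)}\|\le \tfrac12\qquad\forall\,x\in K.$$
The set $K$ is \emph{hyperbolic} if each of the two factors is at most $\frac12$ for some $n\geq 1$ and all $x\in K$.
\end{definition}

\noindent\textsc{Sun--Tian Theorem} \cite{ST}. \emph{Let $f\in\Diff^1(M)$ preserve a probability $\mu\ll m$ whose support has a dominated splitting, with exponents $\le0$ along $E$ and $\ge0$ along $F$. Then $h_\mu(f)=\int\log|\det Df|_F|\,d\mu$.}

\medskip
Catsigeras, Cerminara and Enrich \cite{CCE} obtained the same conclusion, under a global dominated splitting, for the SRB-like measures. These are the measures that describe the statistics of Lebesgue-almost every orbit. They raised the general problem of deciding which invariant measures of a $C^1$ diffeomorphism satisfy the formula, and they showed that being SRB-like is not necessary.

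Absolute continuity is not necessary either. Bowen's horseshoe \cite{Bo} is the square of a Cantor set whose gaps of generation $n$ have relative length $\gamma_n$. The map is $C^1$, with derivative $\mathrm{diag}(2,1/2)$ on the horseshoe, as soon as $\gamma_n\to0$ and $\gamma_{n+1}/\gamma_n\to1$. For $\gamma_n=1/(n+1)$ the horseshoe has zero area, and yet its measure of maximal entropy has zero defect.

The known converses need more regularity, or have a weaker conclusion. Ding, Gan and Tong \cite{DGT} proved that the formula along a dominating bundle with positive exponents implies absolute continuity along the unstable manifolds if $Df$ is Dini continuous. They also gave uniformly hyperbolic $C^1$ counterexamples. In class $C^1$, Tong \cite{To} expressed the entropy in terms of exponents and dimensions, but full dimension is weaker than absolute continuity. Moreover, a $C^1$-generic transitive Anosov diffeomorphism has a unique measure satisfying the formula \cite{Qi}, and that measure is singular \cite{AB}.

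In Bowen's example the failure is easy to repair: make the deep gaps summable. We prove that a repair is always possible, for an arbitrary measure on an arbitrary hyperbolic set.

\begin{definition}\label{defnear}\em \textsc{(Continuation)}
Let $\Lambda$ be a hyperbolic set of $f$, and let $\mu$ be an ergodic measure on $\Lambda$. A \emph{continuation} to $g\in\Diff^1(M)$ is a continuous injective map $H\colon\Lambda\to M$ such that $g\circ H=H\circ f$ and $H(\Lambda)$ is hyperbolic for $g$. For $g$ near $f$ there is a unique one near the inclusion, and we then call $H_*\mu$ the continuation of $\mu$.

We say that $\mu$ is \emph{$\eps$-near absolute continuity} if for every $\eta>0$ there are $g\in\Diff^1(M)$ and a continuation $H$ to $g$ with
$$d_{C^0}(g,f)<\eta,\quad d_{C^1}(g,f)<\eps+\eta,\quad \max_{x\in\Lambda} d(Hx,x)<\eta,\quad H_*\mu\ll m .$$
\end{definition}

Our results are the following.

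\begin{theorem}\label{main}
Let $\Lambda$ be a hyperbolic set of $f\in\Diff^1(M)$. There are $c,C>0$ such that, for every ergodic measure $\mu$ on $\Lambda$:

{\rm(a)} If $\Delta(f,\mu)\le c$, then $\mu$ is $C\Delta(f,\mu)$-near absolute continuity.

{\rm(b)} If $\mu$ is $\eps$-near absolute continuity and $\eps\le c$, then $\Delta(f,\mu)\le C\eps$.
\end{theorem}

\begin{corollary}\label{cor1}
An ergodic measure $\mu$ on a hyperbolic set satisfies the Pesin Entropy Formula for $f$ and $f^{-1}$ if and only if every $C^1$ neighborhood of $f$ contains a diffeomorphism $g$ for which the continuation of $\mu$ is absolutely continuous. In that case $g$ can be taken equal to $f$ outside any prescribed open set of positive $\mu$-measure.
\end{corollary}

Our constants depend on the domination and on the mean rates of contraction and expansion, but not on the time needed to observe those rates. This allows us to treat non uniformly hyperbolic measures.

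\begin{theorem}\label{nonunif}
Let $f\in\Diff^1(M)$. Let $\mu$ be an ergodic measure whose support has a dominated splitting, with negative exponents along $E$ and positive exponents along $F$. The following are equivalent.

{\rm(i)} $\mu$ satisfies the Pesin Entropy Formula for $f$ and $f^{-1}$.

{\rm(ii)} There are diffeomorphisms $g_n\to f$ in the $C^1$ topology, and ergodic $g_n$-invariant probabilities $\mu_n\ll m$, such that $\mu_n\to\mu$ in the weak$^*$ topology, $h_{\mu_n}(g_n)\to h_\mu(f)$, and each neighborhood of $\supp\mu$ contains $\supp\mu_n$ for large $n$.
\end{theorem}

A transitive $C^2$ Anosov diffeomorphism preserves an absolutely continuous probability exactly when all its periodic Jacobians have modulus one \cite{LS}. In class $C^1$ such probabilities generically do not exist \cite{AB}. We identify the Anosov diffeomorphisms near which they do.

\begin{corollary}\label{cor2}
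An Anosov diffeomorphism $f\in\Diff^1(M)$ is a $C^1$ limit of diffeomorphisms with an absolutely continuous invariant probability if and only if the function
$$\psi_f:=\tfrac12\big(\log|\det Df|_E|-\log|\det Df|_F|\big)$$
has zero topological pressure.
\end{corollary}

\begin{remark}\em
In Theorem \ref{main} the set $\Lambda$ need not be locally maximal, and $\mu$ need not be a Gibbs measure or be mixing. The measure $H_*\mu$ is ergodic and absolutely continuous, so it is physical. In general $g$ cannot be $C^{1+\theta}$, because $\mu$ would then be Bernoulli up to a finite rotation \cite{Pe}.

Earlier $C^1$ constructions of pathological absolutely continuous or physical measures were designed for particular examples \cite{Bo,RY,Qu,BMOS}. The closest general principle we know is the Bishop--Phelps argument of \cite{Is}. It turns a measure with small pressure deficit into an equilibrium state of a nearby continuous potential, but it says nothing about Lebesgue measure.
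\end{remark}

Here is the idea of the proof. If $\mu$ is singular, some vector field with bounded derivative has a large mean divergence with respect to $\mu$. A small perturbation built from this field should lower $\sum|\chi_i|$ and keep the entropy, against Ruelle's Inequality. However, the perturbation displaces the measure by much more than the scale at which the field oscillates, and the gain may disappear. We use a fixed point theorem to find a perturbation that is optimal for \emph{the measure that it produces}. This measure has to be absolutely continuous.

Three questions are not settled here: the converse when the formula holds only for $f$, the case of zero exponents, and the volume preserving case. The densities that we obtain are merely integrable, and may vanish on a set of positive volume.

Section \ref{secred} reduces part (a) of Theorem \ref{main} to three lemmas, which are proved in Sections \ref{secfix}, \ref{secconst} and \ref{secent}. Section \ref{secrest} completes the proofs of the results above. The Appendix contains the facts about perturbed cocycles and orbits that we use.

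\section{Reduction of the proof of Theorem \ref{main}}\label{secred}

Fix a compact invariant set $K$ with a dominated splitting $E\oplus F$, and an integer $N\ge1$. Let $\Lambda\subset K$ be a compact invariant set such that every invariant probability $\nu$ on $\Lambda$ satisfies
\begin{equation}\label{meanhyp}
\int\log\|Df^N|_E\|\,d\nu\le-2,\qquad \int\log\|Df^{-N}|_F\|\,d\nu\le-2 .
\end{equation}
For a hyperbolic set this holds with $K=\Lambda$ and $N$ large.

Fix open sets $V,V',W_0,W$ such that $\overline V\subset V'$, the closure of $V'\cup f(V')$ lies in $W_0$, $\overline{W_0}\subset W$, and $W$ is the domain of a smooth chart. We do not ask $W$ to be connected, so every point has arbitrarily small neighborhoods $V\subset V'$ of this kind. We identify $W$ with an open subset of $\R^d$. Fix a smooth function $0\le\zeta\le1$, compactly supported in $V'$ and equal to $1$ near $\overline V$.

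A constant is called \emph{uniform} if it depends only on $f$, $K$, $N$ and these choices, and not on $\Lambda$ or on the measure.

Let $X\colon\R^d\to\R^d$ be a small Lipschitz vector field with compact support in $V'$. We define $g[X]:=f+X$ on $V'$, and $g[X]:=f$ elsewhere. We denote by $\|X\|_0$ the supremum norm.

\begin{proposition}\label{prop}
For each $\tau>0$ there are $c,C>0$, uniform apart from their dependence on $\tau$, with the following property. Let $\mu$ be an ergodic measure on $\Lambda$ with $\mu(V)\ge\tau$ and $\Delta(f,\mu)\le c$, and let $\eta>0$. Then there is a $C^1$ field $X$, compactly supported in $V'$, such that
$$\|X\|_0<\eta,\qquad \Lip X\le C\Delta(f,\mu)+\eta,$$
$g[X]$ is a diffeomorphism, and there is a continuation $H$ to $g[X]$ with $\max d(Hx,x)<\eta$ and $H_*\mu\ll m$.
\end{proposition}

\noindent\textsc{Proposition \ref{prop} implies Theorem \ref{main}(a).} Cover $M$ by $k$ sets $V$ as above. One of them has $\mu$-measure at least $1/k$. Apply the proposition to it with $\tau=1/k$. The resulting constants depend only on $f$, $K$ and $N$. \hfill$\Box$

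\medskip
From now on $\mu$ is fixed and $h:=h_\mu(f)$.

\stp{Local coordinates.} For $x\in\Lambda\cap W_0$ let $\kappa_x(z):=z-x$. For the other points of $\Lambda$ let $\kappa_x$ be $\exp_x^{-1}$ followed by an isometry $T_xM\to\R^d$, chosen in a Borel way. On a small ball $B_\rho\subset\R^d$ centered at $0$, the maps $f_x:=\kappa_{fx}\circ f\circ\kappa_x^{-1}$ are defined and have equicontinuous derivatives. In these coordinates $g[X]$ reads
$$g_x=f_x+X_x ,$$
where $X_x(v)=X(x+v)$ if $\kappa_x^{-1}(B_\rho)$ meets $V'$, and $X_x=0$ otherwise. We write $A_0(x):=Df_x(0)$, and we regard $E(x)$ and $F(x)$ as subspaces of $\R^d$.

Given $b>0$, a sequence of matrices $(A_n)$ is \emph{admissible along $x$} if $\|A_n-A_0(f^nx)\|\le b$ for all $n$. Let $\cA$ be the set of Borel cocycles $A\colon\Lambda\to\R^{d\times d}$ with $\|A-A_0\|\le b$ everywhere. By Assertion \ref{asscoc} there are uniform constants $b>0$ and $C_0\ge1$, and a non uniform constant $C_\Lambda$, such that the following hold.

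\begin{itemize}
\item[(A1)] Each $A\in\cA$ has an invariant splitting $E_A\oplus F_A$, exponentially contracted and expanded respectively. The angles from $E_A$ to $E$ and from $F_A$ to $F$ are less than a quarter of the least angle between $E$ and $F$. Let $J_A$ be equal to $I$ on $F_A$ and to $-I$ on $E_A$. Then $\|A\|,\|A^{-1}\|,\|J_A\|\le C_0$.
\item[(A2)] Put $\cL(A):=\int\big(\log|\det A|_{F_A}|-\log|\det A|_{E_A}|\big)\,d\mu$. If $A$, $B$ and $B+Q$ belong to $\cA$, then
$$\cL(B+Q)\le\cL(A)+\int\tr(J_AA^{-1}Q)\,d\mu+C_0\|Q\|_\infty^2+C_0\int\|B-A\|\,d\mu .$$
\item[(A3)] If $(A_n)_{n\in\mathbb Z}$ is admissible and $(e_n)$ is bounded, the equation $w_{n+1}=A_nw_n+e_n$ has a unique bounded solution, and $\sup|w_n|\le C_\Lambda\sup|e_n|$.
\item[(A4)] If $(A_n)$ is admissible along $x$, then $A_{n-1}\cdots A_0$ is invertible and sends $F(x)$ to the graph of a linear map $F(f^nx)\to E(f^nx)$ of norm at most $1$.
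\end{itemize}

Choose $\rho$ so that $\|Df_x-A_0(x)\|\le b/2$ on $B_\rho$. Let $\cX$ be the set of Lipschitz fields $X$ with compact support in $V'$, $\Lip X<b/2$ and $\|X\|_0<a$. The number $a>0$ is small and depends on $\Lambda$. For $X\in\cX$ we have
\begin{equation}\label{meanvalue}
|g_x(v)-g_x(v')-A_0(x)(v-v')|\le b\,|v-v'|\qquad\forall\,v,v'\in B_\rho .
\end{equation}
By Assertion \ref{asscont}, $g[X]$ is a bi-Lipschitz homeomorphism. Moreover there is a continuous injective map $H[X]\colon\Lambda\to M$ with $g[X]\circ H[X]=H[X]\circ f$, such that $H[0]$ is the inclusion and the vectors $v[X](x):=\kappa_x(H[X](x))$ satisfy
\begin{equation}\label{shadow}
|v[X](x)-v[X'](x)|\le C_\Lambda\|X-X'\|_0 .
\end{equation}
We take $a$ so small that $\zeta\circ H[X]=1$ on $\Lambda\cap V$.

\stp{Notation.} For $X\in\cX$ we put
$$\mu[X]:=H[X]_*\mu,\qquad \sigma[X]:=\zeta\,\mu[X].$$
We regard $\sigma[X]$ as a measure on $\R^d$. Its mass lies in $[\tau,1]$. Let $A[X](x):=Dg_x(v[X](x))$ if this derivative exists, and $A[X](x):=A_0(x)$ otherwise. Then $A[X]\in\cA$, and we define
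$$\Delta[X]:=\cL(A[X])-2h .$$
If $X$ is $C^1$, then $H[X]$ is a continuation to the diffeomorphism $g[X]$, and Ruelle's Inequality gives
\begin{equation}\label{ruelle}
\Delta[X]=\Delta(g[X],\mu[X])\ge0 .
\end{equation}

Fix a smooth radial probability density $\varphi$ supported in the unit ball of $\R^d$, and let $\varphi_r:=r^{-d}\varphi(\cdot/r)$. The norm of a measure is its total variation. For a finite measure $\sigma$ on $\R^d$ and $R>0$, let
$$D_R(\sigma):=\sup\Big\{\int\dv Y\,d\sigma:\ Y\in C_c^\infty(\R^d,\R^d),\ \|Y\|_0\le R,\ \Lip Y\le1\Big\}.$$

\begin{lemma}\label{lemfix} \textsc{(A perturbation adapted to its own measure)}

There is a uniform constant $C_1$ with the following property. Let $X=X'+X''\in\cX$, where $X'$ is $C^1$, $X''$ is Lipschitz, and both have compact support in $V'$. Assume that $X''=0$ or that $\mu[X]\ll m$. Let $0<\eps<1$ satisfy $\Lip X'+\Lip X''+C_1\eps<b/2$.

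Then for every sufficiently small $r>0$ there is a Lipschitz field $Z$, supported in $\supp\zeta$, with $\|Z\|_0\le C_1r$ and $\Lip Z\le C_1\eps$, such that $\widetilde X:=X'+X''*\varphi_r+Z$ belongs to $\cX$ and
$$D_{r/\eps}\big(\sigma[\widetilde X]\big)\le\frac{\Delta[X]}{\eps}+C_1\eps .$$
\end{lemma}

\begin{lemma}\label{lemconst} \textsc{(Small divergences force a density)}

For each $\theta>0$ there is $\delta(\theta)>0$, depending only on $\theta$ and $d$, such that for every $R>0$ and every compactly supported positive measure $\sigma$ on $\R^d$ of mass at most $1$,
$$D_R(\sigma)\le\delta(\theta)\quad\Longrightarrow\quad\|\sigma-\sigma*\varphi_R\|\le\theta .$$
\end{lemma}

\begin{lemma}\label{lement} \textsc{(Entropy bound for Lipschitz perturbations)}

If $X\in\cX$ and $\sigma[X]$ is not singular with respect to Lebesgue measure, then $\mu[X]\ll m$ and $\Delta[X]\le0$.
\end{lemma}

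\noindent\textsc{Proposition \ref{prop} follows from Lemmas \ref{lemfix}, \ref{lemconst} and \ref{lement}.}

\medskip
\emph{Proof:} We first obtain absolute continuity with a Lipschitz field. Then we smooth the field and repair the damage by a much smaller one, infinitely many times.

\stp{Step 1.} Put $\eps_1:=2\Delta(f,\mu)/\delta(\tau)+\eta_1$, where $\eta_1>0$ and $C_1\eta_1\le\eta/2$. If $c$ and $\eta_1$ are small, then $\eps_1<1$ and $C_1\eps_1\le\min\{\delta(\tau)/2,\,b/8\}$. Apply Lemma \ref{lemfix} with $X'=X''=0$, $\eps=\eps_1$ and a small $r=r_1$. We obtain a field $Z_1$ with $D_R(\sigma[Z_1])\le\delta(\tau)$ for $R=r_1/\eps_1$. By Lemma \ref{lemconst},
$$\|\sigma[Z_1]-\sigma[Z_1]*\varphi_R\|\le\tau .$$
If $\sigma[Z_1]$ were singular, this norm would be twice its mass, hence at least $2\tau$. So Lemma \ref{lement} gives $\mu[Z_1]\ll m$ and $\Delta[Z_1]\le0$. Put $X_1':=0$.

\stp{Step 2.} Suppose that we have $X_n=X_n'+Z_n\in\cX$, with $X_n'$ smooth, $\mu[X_n]\ll m$ and $\Delta[X_n]\le0$. Write $\sigma_n:=\sigma[X_n]$ and $\theta_n:=2^{-n}\tau$. Choose $\eps_{n+1}$ small, and then $r_{n+1}$ small. Lemma \ref{lemfix}, with $X''=Z_n$, provides a field $Z_{n+1}$. Put
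$$X_{n+1}':=X_n'+Z_n*\varphi_{r_{n+1}},\qquad X_{n+1}:=X_{n+1}'+Z_{n+1}.$$
We require $\sum_{n\ge2}C_1\eps_n\le\min\{\eta/2,b/8\}$. Since convolution does not increase Lipschitz constants, the condition on $\eps$ in Lemma \ref{lemfix} then holds at every step.

Let $R:=r_{n+1}/\eps_{n+1}$. If $C_1\eps_{n+1}\le\delta(\theta_n)$, Lemmas \ref{lemfix} and \ref{lemconst} give
$$\|\sigma_{n+1}-\sigma_{n+1}*\varphi_R\|\le\theta_n .$$
As in Step 1, it follows that $\mu[X_{n+1}]\ll m$ and $\Delta[X_{n+1}]\le0$. So the induction continues.

We now compare $\sigma_{n+1}$ with $\sigma_n$. We have $\|X_{n+1}-X_n\|_0\le(b+C_1)r_{n+1}$. Both measures are obtained by transporting $\mu$, so \eqref{shadow} gives
$$\|(\sigma_{n+1}-\sigma_n)*\varphi_R\|\le C_\Lambda(b+C_1)\big(\eps_{n+1}\|\nabla\varphi\|_{L^1}+r_{n+1}\Lip\zeta\big).$$
This is at most $\theta_n$ if $\eps_{n+1}$ and $r_{n+1}$ are small. Since $\sigma_n$ has a density, we also have $\|\sigma_n*\varphi_R-\sigma_n\|\le\theta_n$ if $r_{n+1}$ is small. Therefore
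\begin{equation}\label{cauchy}
\|\sigma_{n+1}-\sigma_n\|\le3\theta_n .
\end{equation}

\stp{Step 3.} The series $X:=\sum_{n\ge1}Z_n*\varphi_{r_{n+1}}$ has smooth terms and converges in the $C^1$ norm. We have
$$\Lip X\le C_1\sum_n\eps_n\le\min\Big\{\frac{2C_1}{\delta(\tau)}\,\Delta(f,\mu)+\eta,\ \frac b4\Big\},\qquad\|X\|_0\le C_1\sum_nr_n .$$
Take $\sum r_n$ so small that $X\in\cX$, $\|X\|_0<\eta$ and $\max d(H[X](x),x)<\eta$.

The fields $X_n$ converge uniformly to $X$. So $\sigma_n\to\sigma[X]$ in the weak$^*$ topology, by \eqref{shadow}. By \eqref{cauchy} the convergence holds in total variation. Hence $\sigma[X]$ is a nonzero absolutely continuous measure, and Lemma \ref{lement} gives $\mu[X]\ll m$. \hfill$\Box$

\section{Proof of Lemma \ref{lemfix}}\label{secfix}

We use the following fixed point theorem.

\stp{Ky Fan's Inequality} \cite{Fa}. \emph{Let $\cY$ be a nonempty compact convex subset of a Hausdorff topological vector space. Let $\Psi\colon\cY\times\cY\to\R$ be continuous in the first variable, affine in the second, and zero on the diagonal. Then there is $Y\in\cY$ such that $\Psi(Y,Y')\le0$ for all $Y'\in\cY$.}

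\stp{Step 1. The family of perturbations.} Write $A:=A[X]$ and $H:=H[X]$. Since $H$ is injective, $AJ_A$ is a Borel function of the point $H(x)$. So there is a smooth compactly supported matrix function $S$ on $\R^d$ with $\|S\|\le C_0^2$ and
\begin{equation}\label{choiceS}
\int_{H^{-1}(V')}\|S(Hx)-A(x)J_A(x)\|\,d\mu(x)\le\eps .
\end{equation}
The function $S$ is fixed before $r$. Put $R:=r/\eps$, and
$$\cY:=\{Y\colon\R^d\to\R^d:\ \|Y\|_0\le R,\ \Lip Y\le1\}.$$
This set is convex, and it is compact for locally uniform convergence. For $Y\in\cY$ and $0<s<1$ define
$$Z_{Y,s}:=-\eps\,\zeta\,S\,(Y*\varphi_s),\qquad X_{Y,s}:=X'+X''*\varphi_r+Z_{Y,s}.$$
Take $r$ so small that $r\Lip(\zeta S)\le\eps^2$. Then
\begin{equation}\label{sizeZ}
\|Z_{Y,s}\|_0\le C_0^2r,\qquad \big\|DZ_{Y,s}+\eps\,\zeta\,S\,D(Y*\varphi_s)\big\|\le\eps^2,\qquad\Lip Z_{Y,s}\le2C_0^2\eps .
\end{equation}
We will take $C_1\ge2C_0^2$. So for small $r$ all the fields $X_{Y,s}$ are $C^1$ and belong to $\cX$. By \eqref{shadow},
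\begin{equation}\label{displ}
|v[X_{Y,s}]-v[X]|\le C_2r,\qquad\text{where } C_2:=C_\Lambda(b+C_0^2).
\end{equation}

\stp{Step 2. A bound valid for the whole family.} We claim that there is a uniform constant $C_1$ such that, for $r$ small,
\begin{equation}\label{budget}
\int\dv(Y*\varphi_s)\,d\sigma[X_{Y,s}]\le\frac{\Delta[X]}\eps+C_1\eps\qquad\forall\,Y\in\cY,\ \forall\,s\in(0,1).
\end{equation}
Write $A[X_{Y,s}]=B+Q$, where, with $v=v[X_{Y,s}](x)$,
$$B(x):=Df_x(v)+D(X'+X''*\varphi_r)_x(v),\qquad Q(x):=D(Z_{Y,s})_x(v).$$
Both $B$ and $B+Q$ belong to $\cA$, and $\|Q\|_\infty\le2C_0^2\eps$.

We first compare $B$ with $A$. By \eqref{displ} and uniform continuity, the terms coming from $f$ and $X'$ converge uniformly, as $r\to0$, to the corresponding terms of $A$. If $X''\ne0$, then $\mu[X]\ll m$. Lebesgue-almost every $z$ is both a point of differentiability of $X''$ and a Lebesgue point of $DX''$. At such a point
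$$\sup_{|w|\le C_2r}\|D(X''*\varphi_r)(z+w)-DX''(z)\|\le\frac{\|\varphi\|_0}{r^d}\int_{|u-z|\le(C_2+1)r}\|DX''(u)-DX''(z)\|\,du ,$$
and the right side tends to $0$ with $r$. By dominated convergence, for small $r$ and all $Y,s$,
$$\int\|B-A\|\,d\mu\le\eps^2 .$$

Next we compute the linear term of (A2). Put $z:=H[X_{Y,s}](x)$. If $z\notin\supp\zeta$, then $Q(x)=0$. If $z\in\supp\zeta$ and $r$ is small, then $Hx\in V'$ and $\|S(z)-S(Hx)\|\le\eps$, by \eqref{displ}. Since $J_AA^{-1}\cdot AJ_A=I$, we get
$$\|J_A(x)A(x)^{-1}S(z)-I\|\le C_0^2\big(\eps+\|S(Hx)-A(x)J_A(x)\|\big).$$
Together with \eqref{choiceS} and \eqref{sizeZ}, this gives
$$\int\tr(J_AA^{-1}Q)\,d\mu\le-\eps\int\dv(Y*\varphi_s)\,d\sigma[X_{Y,s}]+3dC_0^2\eps^2 .$$

Finally, $g[X_{Y,s}]$ is a $C^1$ diffeomorphism. Hence \eqref{ruelle} and (A2) yield
$$2h\le\cL(B+Q)\le\cL(A)-\eps\int\dv(Y*\varphi_s)\,d\sigma[X_{Y,s}]+C_1\eps^2,$$
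with $C_1:=3dC_0^2+4C_0^5+C_0$. This is \eqref{budget}.

\stp{Step 3. The fixed point.} Fix such an $r$. For each $s$ define
$$\Psi_s(Y,Y'):=\int\dv\big((Y'-Y)*\varphi_s\big)\,d\sigma[X_{Y,s}] .$$
If $Y$ converges in $\cY$, then $\dv(Y*\varphi_s)$ converges uniformly on $\supp\zeta$. Also $\sigma[X_{Y,s}]$ converges weakly$^*$, by \eqref{shadow}. So $\Psi_s$ satisfies the hypotheses of Ky Fan's Inequality, and there is $Y_s\in\cY$ with $\Psi_s(Y_s,\cdot)\le0$. Applying \eqref{budget} to $Y_s$ we obtain
\begin{equation}\label{allY}
\int\dv(Y'*\varphi_s)\,d\sigma[X_{Y_s,s}]\le\frac{\Delta[X]}\eps+C_1\eps\qquad\forall\,Y'\in\cY .
\end{equation}
In contrast with \eqref{budget}, the test field is now unrelated to the measure.

\stp{Step 4. The limit $s\to0$.} Choose a sequence $s\to0$ along which $Y_s$ converges to some $Y\in\cY$. Put $Z:=-\eps\zeta SY$. It satisfies the required bounds, and $X_{Y_s,s}$ converges uniformly to $\widetilde X=X'+X''*\varphi_r+Z\in\cX$. Thus $\sigma[X_{Y_s,s}]\to\sigma[\widetilde X]$ weakly$^*$. If $Y'\in\cY$ is smooth and compactly supported, then $\dv(Y'*\varphi_s)\to\dv Y'$ uniformly. Passing to the limit in \eqref{allY} proves the lemma. \hfill$\Box$

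\section{Proof of Lemma \ref{lemconst}}\label{secconst}

This lemma is a form of Allard's Strong Constancy Lemma \cite{Al}. The argument, which combines a weak type estimate with positivity, is that of Allard and of De Philippis and Rindler \cite{DR}; see \cite{BW} for a related quantitative version. We include it because we need a statement without any lower bound on the density. In this section $C$ depends only on $d$ and $\varphi$.

After rescaling we may assume that $R=1$. Suppose that $D_1(\sigma)\le\delta\le1$. The Hahn--Banach and Riesz theorems give a vector valued measure $\beta$ and a matrix valued measure $\Xi$ such that
$$\nabla\sigma=\dv\Xi+\beta,\qquad\|\Xi\|+\|\beta\|\le C\delta .$$
We may convolve $\sigma$, $\Xi$ and $\beta$ with $\varphi_s$ and let $s\to0$ at the end, because total variation is weak$^*$ lower semicontinuous. So we assume that the three of them are smooth functions.

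Let $L\ge1$. Take a smooth partition of unity $(\omega_j)$ of $\R^d$, with supports in balls of radius $CL$ and with $\sum_j|\nabla\omega_j|\le C/L$. Put $u_j:=\omega_j\sigma$ and $\Xi_j:=\omega_j\Xi$. Then
$$\nabla u_j=\dv\Xi_j+\beta_j,\qquad\beta_j:=\omega_j\beta+\sigma\nabla\omega_j-\Xi\nabla\omega_j,$$
and $\sum_j\|\beta_j\|_{L^1}\le C(\delta+1/L)$.

Let $\Gamma$ be the fundamental solution of the Laplacian. We have $u_j=\nabla\Gamma*\nabla u_j$, where the convolution includes the scalar product. Hence
$$u_j-u_j*\varphi=w_j+k*\beta_j,$$
where $k:=\nabla\Gamma-\nabla\Gamma*\varphi$, and $w_j$ is a sum of second order Riesz transforms of the entries of $\Xi_j-\Xi_j*\varphi$.

Since $\varphi$ is radial, the mean value property shows that $k$ vanishes outside the unit ball. So $k$ is integrable. The second order Riesz transforms are of weak type $(1,1)$ \cite{St}. Therefore, by Kolmogorov's inequality, on every ball $U$
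$$\int_U|w_j|^{1/2}\le C\,|U|^{1/2}\,\|\Xi_j\|_{L^1}^{1/2}.$$

The function $p_j:=u_j*\varphi$ is supported in a ball of radius $CL$ and is bounded by $C\|u_j\|_{L^1}$. Since $u_j\ge0$ and $\int u_j=\int p_j$,
\begin{align*}
\tfrac12\|u_j-p_j\|_{L^1}=\int(p_j-u_j)^+&\le\int\min\{p_j,|w_j|\}+C\|\beta_j\|_{L^1}\\
&\le CL^{d/2}\|u_j\|_{L^1}^{1/2}\|\Xi_j\|_{L^1}^{1/2}+C\|\beta_j\|_{L^1}.
\end{align*}
Summing over $j$ and using the Cauchy--Schwarz inequality,
$$\|\sigma-\sigma*\varphi\|\le C\big(L^{d/2}\delta^{1/2}+\delta+1/L\big).$$
It is enough to choose first $L$ large and then $\delta$ small. \hfill$\Box$

\section{Proof of Lemma \ref{lement}}\label{secent}

The Sun--Tian Theorem does not apply, since $g:=g[X]$ is only Lipschitz. We adapt the volume estimate along a non invariant foliation that originates in \cite{Ma} and is used in \cite{ST,CCE}. Write $H:=H[X]$ and $A:=A[X]$. In this section $C$ denotes constants independent of $n$ and $x$.

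\stp{Step 1. Absolute continuity.} The measure $\mu[X]$ is ergodic for $g$. Suppose that it charges an $m$-null Borel set. The union of all the iterates of that set is $m$-null, because $g$ is bi-Lipschitz. It has full $\mu[X]$-measure, because it is invariant. So $\sigma[X]$ would be singular. We conclude that $\mu[X]=p\,m$ for some density $p$. In particular $g$ is differentiable at $\mu[X]$-almost every point.

\stp{Step 2. The exponents add up to zero.} Put
$$\chi^F:=\int\log|\det A|_{F_A}|\,d\mu,\qquad\chi^E:=\int\log|\det A|_{E_A}|\,d\mu .$$
The change of variables formula gives $(p\circ g)\,|\det Dg|=p$ almost everywhere. So the bounded function $\log|\det Dg|$ is a measurable coboundary for $\mu[X]$. By Birkhoff's Theorem and Poincar\'e recurrence, its integral is zero. The charts and the angle between $E_A$ and $F_A$ only contribute bounded coboundaries. Hence $\chi^F+\chi^E=0$, and $\Delta[X]=2(\chi^F-h)$. It remains to prove that $h\ge\chi^F$.

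\stp{Step 3. The measure of a dynamical ball.} By (A1) and the continuity of $E$, we can choose $\rho_1>0$, and the number $a$ in the definition of $\cX$, so that the following holds. If $x,y\in\Lambda$ and $d(x,y)\le\rho_1$, then $\kappa_x(Hy)\in B_{\rho/2}$, and the angle between $F(x)$ and $E_A(y)$, read in the chart $\kappa_x$ at the point $Hy$, is bounded away from zero.

Fix $\theta>0$. Let $G_n$ be the set of points $y\in\Lambda$ such that $g$ is differentiable along the orbit of $Hy$, and
$$p(Hy)\le L,\qquad\big|\det\big(A(f^{n-1}y)\cdots A(y)\big)|_{F_A(y)}\big|\ge e^{n(\chi^F-\theta)}.$$
If $L$ is large, then $\mu(G_n)\ge3/4$ for all large $n$. Given $x\in\Lambda$, let
$$B_n(x):=\{y\in\Lambda:\ d(f^jy,f^jx)\le\rho_1\ \text{ for }0\le j\le n\},\qquad\Omega:=\kappa_x\big(H(B_n(x)\cap G_n)\big).$$
The map $T:=g_{f^{n-1}x}\circ\dots\circ g_x$ is defined and locally Lipschitz near $\Omega$. Let $\pi^E,\pi^F$ be the projections of the splitting $E\oplus F$, and define
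$$\Phi(z):=\big(\pi^F_{f^nx}T(z),\ \pi^E_xz\big)\in F(f^nx)\times E(x).$$

\emph{The map $\Phi$ is injective on $\Omega$.} Let $z\ne z'$ be points of $\Omega$ with $z-z'\in F(x)$. By \eqref{meanvalue}, the successive differences of their orbits are obtained from $z-z'$ by applying an admissible sequence of matrices. By (A4), $\pi^F(Tz-Tz')\ne0$.

\emph{Its Jacobian is large on $\Omega$.} Let $z=\kappa_x(Hy)\in\Omega$. The derivative $D\Phi(z)$ is block triangular, with diagonal blocks $\pi^FDT(z)|_{F(x)}$ and the identity. By \eqref{meanvalue}, $DT(z)$ is a product of admissible matrices. So (A4) gives
$$|\det D\Phi(z)|\ge C^{-1}\big|\det DT(z)|_{F(x)}\big| .$$
Up to bounded changes of coordinates at both ends, $DT(z)$ equals $A(f^{n-1}y)\cdots A(y)$. The subspace $F(x)$ is uniformly transverse to $E_A(y)$. Passing to the quotients by $E_A(y)$ and $E_A(f^ny)$, we deduce
$$|\det D\Phi(z)|\ge C^{-1}e^{n(\chi^F-\theta)} .$$

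The set $\Phi(\Omega)$ has bounded diameter. By the area formula, the volume of $\Omega$ is at most $Ce^{-n(\chi^F-\theta)}$. Since $H$ is injective and $p\le L$ on $H(G_n)$,
$$\mu(B_n(x)\cap G_n)\le CLe^{-n(\chi^F-\theta)} .$$

\stp{Step 4.} A set of $\mu$-measure at least $1/2$ meets $G_n$ in measure at least $1/4$. So at least $(4CL)^{-1}e^{n(\chi^F-\theta)}$ balls $B_n(x)$ are needed to cover it. By Katok's entropy formula \cite{Ka}, the exponential growth rate of the least number of such balls is at most $h$. Thus $h\ge\chi^F-\theta$ for every $\theta>0$. \hfill$\Box$

\section{End of the proofs}\label{secrest}

\noindent\textsc{Proof of Theorem \ref{main}(b).} Let $g$ and $H$ be as in Definition \ref{defnear}. Let $A(x)$ be the derivative of $\kappa_{fx}\circ g\circ\kappa_x^{-1}$ at $\kappa_x(Hx)$. Then $\|A-A_0\|_\infty\le C\eps+o(1)$ as $\eta\to0$, with $C$ independent of $\mu$. So $A\in\cA$ if $c$ and $\eta$ are small. The Sun--Tian Theorem, applied to $g$ and $g^{-1}$, gives $\cL(A)=2h$. By (A2) with $B=A_0$ and $Q=0$,
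$$\Delta(f,\mu)=\cL(A_0)-\cL(A)\le C_0\,C\eps+o(1).$$
Now let $\eta\to0$. \hfill$\Box$

\stp{Proof of Corollary \ref{cor1}.} The equivalence is the case $\Delta(f,\mu)=\eps=0$ of Theorem \ref{main}. Given an open set of positive measure, choose $V\subset V'$ inside it with $\mu(V)>0$, and apply Proposition \ref{prop} with $\tau=\mu(V)$. \hfill$\Box$

\stp{Proof of Theorem \ref{nonunif}.} The dominated splitting extends to the maximal invariant set $K$ of a small compact neighborhood of $\supp\mu$. It also persists there, continuously, under $C^1$ perturbations. By the signs of the exponents, there is $N$ such that both integrals in \eqref{meanhyp} are less than $-2$ for $\nu=\mu$.

Assume (i). Then $h_\mu(f)>0$, and we can use the $C^1$ dominated version of Katok's horseshoe theorem \cite{Ge,WCZ}. It states that there are hyperbolic basic sets $\Lambda_n$, contained in arbitrarily small neighborhoods of $\supp\mu$, such that $h_{\rm top}(f|_{\Lambda_n})\to h_\mu(f)$ and all the invariant probabilities on $\Lambda_n$ converge to $\mu$, uniformly in the weak$^*$ topology.

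For large $n$ the set $\Lambda_n$ lies in $K$ and satisfies \eqref{meanhyp} with the same $N$. So Theorem \ref{main}(a) holds for all these sets with the same constants $c$ and $C$. Let $\nu_n$ be an ergodic measure of maximal entropy on $\Lambda_n$. Then
$$\Delta(f,\nu_n)=\int\big(\log|\det Df|_F|-\log|\det Df|_E|\big)\,d\nu_n-2h_{\rm top}(f|_{\Lambda_n})\longrightarrow\Delta(f,\mu)=0 .$$
Apply Theorem \ref{main}(a) to $\nu_n$, with $\eta=1/n$ in Definition \ref{defnear}. The resulting diffeomorphisms $g_n$ and continuations $\mu_n$ of $\nu_n$ satisfy (ii).

Assume (ii). For large $n$, the support of $\mu_n$ has a dominated splitting $E_n\oplus F_n$ for $g_n$, and these splittings converge to $E\oplus F$. So the integrals of $\log\|Dg_n^N|_{E_n}\|$ and $\log\|Dg_n^{-N}|_{F_n}\|$ with respect to $\mu_n$ are negative. Hence the exponents of $\mu_n$ are negative along $E_n$ and positive along $F_n$. The Sun--Tian Theorem gives
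$$h_{\mu_n}(g_n)=\int\log|\det Dg_n|_{F_n}|\,d\mu_n=-\int\log|\det Dg_n|_{E_n}|\,d\mu_n .$$
Letting $n\to\infty$ we obtain (i). \hfill$\Box$

\stp{Proof of Corollary \ref{cor2}.} By the Variational Principle, the pressure of $\psi_f$ equals $-\frac12\inf\Delta(f,\mu)$, where $\mu$ runs over the ergodic measures. If it vanishes, apply Theorem \ref{main}(a) to a minimizing sequence.

Conversely, suppose that $g_n\to f$ and that each $g_n$ preserves an absolutely continuous probability. For large $n$, the Sun--Tian Theorem and Ruelle's Inequality show that $\psi_{g_n}$ has zero pressure for $g_n$. By structural stability there are conjugacies $H_n$ from $f$ to $g_n$ converging to the identity, and $\psi_{g_n}\circ H_n\to\psi_f$ uniformly. So $\psi_f$ has zero pressure for $f$. \hfill$\Box$

\section{Appendix}

The two assertions below are versions of standard facts on hyperbolic sets. We prove them because it matters which of the constants are uniform.

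\begin{assertion}\label{asscoc}
There are uniform constants $b>0$ and $C_0\ge1$, and a constant $C_\Lambda$, for which {\rm(A1)--(A4)} hold.
\end{assertion}

\emph{Proof:} Here $C$ and $\lambda<1$ denote uniform constants. In the first two steps we use on $\R^d$ the norms induced by the Riemannian metric through the charts $\kappa_x$. They are uniformly equivalent to the Euclidean norm.

\stp{Step 1. The splitting.} Choose $N_0$ such that $\|Df^{N_0}|_{E(x)}\|\,\|Df^{-N_0}|_{F(f^{N_0}x)}\|\le1/8$ on $K$. A product of $N_0$ consecutive admissible matrices is within $Cb$ of $Df^{N_0}$. If $b$ is small, it acts on the graphs of the linear maps $L\colon F\to E$ with $\|L\|\le1$ as a contraction of ratio $1/2$. This contraction moves $L=0$ by at most $Cb$, and it is a Lipschitz function of the matrices. The same holds for the inverse product, with $E$ and $F$ exchanged.

This proves (A4). It also shows that every admissible sequence, and hence every $A\in\cA$, has invariant subspaces $F_A$ and $E_A$. They are the graphs of maps $L^F_A\colon F\to E$ and $L^E_A\colon E\to F$ of norm at most $Cb$. For $A,B\in\cA$,
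\begin{equation}\label{graphs}
\|L^F_A(x)-L^F_B(x)\|+\|L^E_A(x)-L^E_B(x)\|\le C\sum_{j\in\mathbb Z}\lambda^{|j|}\,\|A(f^jx)-B(f^jx)\| .
\end{equation}

\stp{Step 2. Hyperbolicity.} Put $\xi:=\log\|Df^N|_E\|$. If $b$ is small, the logarithm of the norm of a product of $N$ admissible matrices on $E_A(x)$ is at most $\xi(x)+1$. Cut a product of length $n$ into blocks of length $N$ in the $N$ possible ways, and take the average of the resulting bounds. The logarithm of its norm on $E_A(x)$ is then at most
$$C+\frac1N\sum_{j=0}^{n-1}\big(\xi(f^jx)+1\big).$$
By \eqref{meanhyp}, all sufficiently long Birkhoff averages of $\xi$ on $\Lambda$ are at most $-3/2$. So $E_A$ is exponentially contracted, with a multiplicative constant that depends on $\Lambda$ but not on the sequence. The same argument applies to $F_A$ in negative time. This proves (A1). Property (A3) follows by summing the $E_A$ components of the $e_n$ forward and their $F_A$ components backward.

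\stp{Step 3. Proof of (A2).} The integrand of $\cL(A)$ and the matrix $J_AA^{-1}$ are Lipschitz functions of $(A,L^F_A,L^E_A)$. So \eqref{graphs} and the invariance of $\mu$ give
\begin{equation}\label{Lone}
|\cL(B)-\cL(A)|+\int\|J_BB^{-1}-J_AA^{-1}\|\,d\mu\le C\int\|B-A\|\,d\mu .
\end{equation}

Let $P$ be the projection onto $F_B$ along $E_B$, and let $U:=B^{-1}Q$. By \eqref{graphs}, $F_{B+Q}$ is the graph of a map $L\colon F_B\to E_B$ with $\|L\|\le C\|Q\|_\infty$. For $v\in F_B(x)$,
$$P(fx)\,(B+Q)(v+Lv)=B\big(v+PUv+PULv\big).$$
So $\log|\det(B+Q)|_{F_{B+Q}}|$ is cohomologous, by a bounded function, to
$$\log|\det B|_{F_B}|+\tr(PU)+O(\|Q\|_\infty^2).$$
The same computation along $E_B$ has $I-P$ in place of $P$. Subtracting, and using $2P-I=J_B$,
$$\cL(B+Q)=\cL(B)+\int\tr(J_BB^{-1}Q)\,d\mu+O(\|Q\|_\infty^2).$$
Since $\|Q\|_\infty\le2b$, this identity and \eqref{Lone} imply (A2). \hfill$\Box$

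\begin{assertion}\label{asscont}
If $b$ is uniformly small and $a$ is small, then for every $X\in\cX$ the map $g[X]$ is a bi-Lipschitz homeomorphism. It is a $C^1$ diffeomorphism if $X$ is $C^1$. There is a continuous injective map $H[X]$ which conjugates $f|_\Lambda$ to a restriction of $g[X]$ and satisfies \eqref{shadow}, and $H[0]$ is the inclusion.
\end{assertion}

\emph{Proof:} We have $g[X]=(\mathrm{id}+X\circ f^{-1})\circ f$. The field $X\circ f^{-1}$ is compactly supported in $f(V')\subset W$, and its Lipschitz constant is less than $1/2$ if $b$ is small. This proves the first two statements.

Fix $x\in\Lambda$. Call \emph{$X$-orbit} a sequence $(v_n)_{n\in\mathbb Z}$ in $B_\rho$ with $v_{n+1}=g_{f^nx}(v_n)$. By \eqref{meanvalue}, the difference of an $X$-orbit and an $X'$-orbit solves an equation $w_{n+1}=A_nw_n+e_n$, with $(A_n)$ admissible and $|e_n|\le\|X-X'\|_0$. By (A3), this difference is bounded by $C_\Lambda\|X-X'\|_0$. So there is at most one $X$-orbit. Comparing it with the zero sequence, which is the $0$-orbit, we see that it stays in the ball of radius $C_\Lambda a$. We take $C_\Lambda a\le\rho/2$.

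Let $X$ be $C^1$, and consider the set of $t\in[0,1]$ for which a $tX$-orbit exists. It contains $0$, and it is closed by the estimate above. It is open by (A3) and the Implicit Function Theorem in $\ell^\infty(\mathbb Z,\R^d)$. So an $X$-orbit exists. For Lipschitz $X$, the $X*\varphi_s$-orbits converge to an $X$-orbit as $s\to0$.

Define $H[X](x):=\kappa_x^{-1}(v_0)$. Inequality \eqref{shadow} has just been proved, and uniqueness gives $g[X]\circ H[X]=H[X]\circ f$. Now let $a$ be so small that $C_\Lambda a$ is much smaller than $\rho$. If $x_k\to x$, the orbit of any limit point of $H[X](x_k)$ is an $X$-orbit along $x$. So $H[X]$ is continuous. If $H[X](x)=H[X](y)$, the $f$-orbit of $y$ is a $0$-orbit along $x$, and therefore $y=x$. \hfill$\Box$

\begin{thebibliography}{99}
\small
\bibitem{Al} W. K. Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, \emph{Proc. Sympos. Pure Math.} 44 (1986), 1--28.
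\bibitem{AB} A. Avila and J. Bochi, A generic $C^1$ map has no absolutely continuous invariant probability measure, \emph{Nonlinearity} 19 (2006), 2717--2725.
\bibitem{BW} D. Bate and J. Weigt, Alberti representations and rectifiability of metric spaces, arXiv:2501.02948.
\bibitem{BMOS} C. Bonatti, S. Minkov, A. Okunev and I. Shilin, Anosov diffeomorphism with a horseshoe that attracts almost any point, arXiv:1802.03977.
\bibitem{Bo} R. Bowen, A horseshoe with positive measure, \emph{Invent. Math.} 29 (1975), 203--204.
\bibitem{CCE} E. Catsigeras, M. Cerminara and H. Enrich, The Pesin entropy formula for $C^1$ diffeomorphisms with dominated splitting, \emph{Ergodic Theory Dynam. Systems} 35 (2015), 737--761.
\bibitem{DR} G. De Philippis and F. Rindler, On the structure of $\mathcal A$-free measures and applications, \emph{Ann. of Math.} 184 (2016), 1017--1039.
\bibitem{DGT} N. Ding, S. Gan and Y. Tong, SRB measures for $C^{1+\mathrm{Dini}}$ diffeomorphisms, arXiv:2607.13530.
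\bibitem{Fa} K. Fan, A minimax inequality and applications, in \emph{Inequalities III}, Academic Press, 1972, 103--113.
\bibitem{Ge} K. Gelfert, Horseshoes for diffeomorphisms preserving hyperbolic measures, \emph{Math. Z.} 283 (2016), 685--701.
\bibitem{Is} R. B. Israel, \emph{Convexity in the Theory of Lattice Gases}, Princeton University Press, 1979.
\bibitem{Ka} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. IH\'ES} 51 (1980), 137--173.
\bibitem{Le} F. Ledrappier, Propri\'et\'es ergodiques des mesures de Sina\"{\i}, \emph{Publ. Math. IH\'ES} 59 (1984), 163--188.
\bibitem{LY} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms I, II, \emph{Ann. of Math.} 122 (1985), 509--539, 540--574.
\bibitem{LS} A. N. Liv\v sic and Ya. G. Sinai, On invariant measures compatible with the smooth structure for transitive U-systems, \emph{Soviet Math. Dokl.} 13 (1972), 1656--1659.
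\bibitem{Ma} R. Ma\~n\'e, A proof of Pesin's formula, \emph{Ergodic Theory Dynam. Systems} 1 (1981), 95--102.
\bibitem{Pe} Ya. B. Pesin, Characteristic Lyapunov exponents and smooth ergodic theory, \emph{Russian Math. Surveys} 32 (1977), 55--114.
\bibitem{Qi} H. Qiu, Existence and uniqueness of SRB measure on $C^1$ generic hyperbolic attractors, \emph{Comm. Math. Phys.} 302 (2011), 345--357.
\bibitem{Qu} A. Quas, Non-ergodicity for $C^1$ expanding maps and $g$-measures, \emph{Ergodic Theory Dynam. Systems} 16 (1996), 531--543.
\bibitem{RY} C. Robinson and L.-S. Young, Nonabsolutely continuous foliations for an Anosov diffeomorphism, \emph{Invent. Math.} 61 (1980), 159--176.
\bibitem{Ru} D. Ruelle, An inequality for the entropy of differentiable maps, \emph{Bol. Soc. Brasil. Mat.} 9 (1978), 83--87.
\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
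\bibitem{ST} W. Sun and X. Tian, Dominated splitting and Pesin's entropy formula, \emph{Discrete Contin. Dyn. Syst.} 32 (2012), 1421--1434.
\bibitem{To} Y. Tong, Ledrappier--Young entropy formula for $C^1$ diffeomorphisms with dominated splitting, Parts 2 and 3, arXiv:2606.13384, arXiv:2610.31086.
\bibitem{WCZ} J. Wang, Y. Cao and R. Zou, The approximation of uniform hyperbolicity for $C^1$ diffeomorphisms with hyperbolic measures, \emph{J. Differential Equations} 275 (2021), 359--390.
\end{thebibliography}

\end{document}
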